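# Real-Time Joint Source-Channel Coding: The Cost of Finite Delay with No Feedback or Late Feedback

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider real-time transmission of a memoryless source over a noisy memoryless channel, with end-to-end delay $\tau$ and unlimited memory at both ends. Without feedback, the least average distortion is shown to exceed the Shannon limit by $(1+o(1))\lambda^{-1}\sqrt{\rho V\ln\tau/\tau}$. Here $V$ is the channel dispersion, $\rho$ is the number of channel uses per source symbol, and $-\lambda$ is the slope of the rate-distortion function. This holds for every finite-alphabet source and every strictly positive channel with a unique capacity-achieving input, except at finitely many slopes. We also find the tradeoff between the distortion at the deadline and the distortion reached by a decoder that waits indefinitely. It implies that no fixed encoder approaches the Shannon limit as the decoding delay grows. Finally, feedback whose delay is a fixed factor above $\tau$ changes neither result, while feedback whose delay is a fixed factor below $\tau$ lowers the order of the excess distortion.

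## 1 Introduction

The separation theorem gives the least distortion at which a source can be conveyed over a noisy channel, provided that the receiver may wait arbitrarily long. In live communication, each source symbol comes with a deadline. This work determines how much distortion the deadline costs.

A delay constraint differs from a constraint on the block length. It only requires that the encoder be causal and that each symbol be reproduced within $\tau$ time units. Both terminals may use their entire past, and the encoder never has to restart. Converse bounds for block codes therefore do not apply.

For zero delay and a memoryless source, the past is of no use. Neuhoff and Gilbert [2] proved this for causal source codes. Kaspi and Merhav [1] proved it for zero-delay codes with decoder side information. In their converse, a genie reveals the symbols of the other stages, which then merely index a scalar code for the current stage. Asnani and Weissman [3] studied a positive delay and a noisy channel, with and without feedback. They derived dynamic programming equations and computed bounds in binary examples, and pointed out that useful analytical bounds on the optimal distortion were lacking. To our knowledge, its rate of convergence in the lossy regime has remained open.

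For block codes of length $n$, separation comes within $O(\sqrt{\ln n/n})$ of the limit [5]. For some source-channel pairs, uncoded transmission has no loss at all [4]. The closest converse is due to Kochman, Ordentlich and Polyanskiy [6]. Viewing noise fluctuations as a family of channels that one code must serve, they proved a gap of $\Omega(n^{-1/2})$ for uniform bits over a binary symmetric channel with $\rho>1$.

More is known when a stream of *messages* must be decoded exactly. Pinsker [7] and Sahai [8] bounded the error exponent with delay, using a genie that supplies the past and a change of measure on one window. Lee, Tan and Khisti [9] analyzed tree codes near capacity. These results do not settle the lossy problem. A joint code need not contain a message, and its distortion might degrade gracefully when the noise is atypical.

We make three contributions. The first is the leading term of the excess distortion, including its constant. The second is the tradeoff between the distortion at the deadline and the ultimate distortion. The third is a threshold in the feedback delay, located at the end-to-end delay.

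The converse applies the genie of [1] to windows in place of single symbols. Given the genie's data, each window is a block code, and we show that such a code must be essentially digital. That step uses the pinning technique of [10], [11]. A change of measure in the manner of [7], [8] then shows that the channel inputs remain decodable over a slightly worse channel. The direct parts combine standard tools, which are credited where they are used.

Section 2 contains the notation and two lemmas. Section 3 treats systems with no feedback or late feedback, and Section 4 treats early feedback. Section 5 concludes. The lemmas are proved in the appendices.

## 2 Preliminaries

All alphabets are finite and logarithms are natural. We write $X^n=(X_1,\dots,X_n)$ and $X_A=(X_i)_{i\in A}$. Hamming distance is $d_H$, divergence is $\mathrm{KL}$, and $\|\cdot\|$ is the $\ell_1$ norm. Implied constants never depend on the code.

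The channel $W$ from $\mathcal X$ to $\mathcal Y$ has rows $W_x$ and capacity $C>0$. After deleting redundant inputs, the rows are distinct. We assume:

**(A1)** $w_0=\min_{x,y}W(y|x)>0$.

**(A2)** The capacity-achieving input distribution $Q$ is unique.

Let $Q_Y$ be the corresponding output distribution, so that $\mathrm{KL}(W_x\|Q_Y)\le C$ for all $x$. Put
$$u(x,y)=\ln\frac{W(y|x)}{Q_Y(y)}-\mathrm{KL}(W_x\|Q_Y),\qquad v(x)=\sum_yW(y|x)u(x,y)^2 .$$
The dispersion is $V=\sum_xQ(x)v(x)$, which is positive by (A1).

The source has distribution $P>0$ on $\mathcal S$, and the distortion measure is $d:\mathcal S\times\mathcal Z\to[0,\infty)$. After deleting dominated reproduction letters, $d(\cdot,z)-d(\cdot,z')$ is non-constant for $z\ne z'$. Let $R(D)$ be the rate-distortion function and $D(R)$ its inverse. We work in the lossy regime $0<\rho C<R(D_{\min})$, where the Shannon limit is $D^*=D(\rho C)$.

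We use two classical facts [12, Ch. 2]. First, $R$ is differentiable at $D^*$, with $\lambda=-R'(D^*)\in(0,\infty)$. Second, there is a function $\alpha>0$ with $\mathbb E\ln\alpha(S)=\rho C+\lambda D^*$ such that
$$B_z(s)=P(s)\alpha(s)e^{-\lambda d(s,z)}$$
has total mass at most one for every $z$. The vectors $B_z$ are positive and distinct. Our last assumption is:

**(A3)** There are no $z\neq z'$, outputs $y,y'$ and map $x:\mathcal S\to\mathcal X$ for which
$$\lambda\,[d(s,z)-d(s,z')]+\ln\frac{W(y|x(s))}{W(y'|x(s))}\tag{1}$$
is constant in $s$.

This excludes a two-letter version of the matching condition of [4]. Each choice of $(z,z',y,y',x(\cdot))$ rules out at most one $\lambda$. Hence (A3) fails at only finitely many slopes.

Let $\ell(s,z)=-\ln B_z(s)\ge0$. Suppose that $S_J$ has an arbitrary distribution and that $Z_J$ is a function of some variable $G$. Subadditivity of entropy and Pinsker's inequality give
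$$\sum_{j\in J}\mathbb E\,\ell(S_j,Z_j)-H(S_J|G)\ \ge\ \frac12\sum_{j\in J}\mathbb E\|P_{S_j|G}-B_{Z_j}\|^2 .\tag{2}$$
(To apply Pinsker's inequality, put the missing mass of $B_z$ on a dummy letter.) We call the left side the *defect*. For $K$ i.i.d. source symbols reproduced with average distortion $\bar D$, it equals
$$I(S^K;G)-K\rho C+K\lambda(\bar D-D^*).\tag{3}$$

The first lemma says that, in a block code with small defect, the reproduction hardly depends on the channel noise.

**Lemma 1.** *For all $c,\eta>0$ there are $\xi>0$ and $K_0$ with the following property. Let $S\in\mathcal S^K$ have any distribution, where $K\ge K_0$. Let $X\in\mathcal X^N$ be a function of $S$, where $N\le cK$. Let $Y$ be the channel output, and let $Z\in\mathcal Z^K$ be a function of $Y$. If*
$$\sum_j\mathbb E\,\ell(S_j,Z_j)-H(S|Y)\le\xi K,$$
*then some function $A$ of $S$ satisfies $\mathbb E\,d_H(Z,A)\le\eta K$.*

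The second is a standard consequence of type covering.

**Lemma 2.** *Uniformly over integers $M$ with $k^{-1}\ln M\in[\rho C/4,\rho C]$, there is a source code of length $k$ with $M$ words and average distortion at most $D(k^{-1}\ln M)+O(k^{-1/2})$.*

## 3 Coding with No Feedback or Late Feedback

Time is divided into slots $t=1,2,\dots$. In slot $t$ the source emits $S_t$, and the channel uses $i$ with $\lceil i/\rho\rceil=t$ take place. An encoder $f$ with feedback delay $\phi\in\{1,2,\dots,\infty\}$ and a decoder $g$ with delay $\tau$ produce
$$X_i=f_i\big(S^t,Y^{\lfloor\rho(t-\phi)\rfloor}\big),\qquad Z_t=g_t\big(Y^{\lfloor\rho(t+\tau)\rfloor}\big).$$
The value $\phi=\infty$ means that there is no feedback. For $\rho=1$, this is the lookahead model of [3] after a shift of time. Define
$$\Delta_f(\tau)=\inf_g\limsup_{K\to\infty}\frac1K\sum_{t=1}^K\mathbb E\,d(S_t,Z_t)-D^*,\qquad \Delta(\tau,\phi)=\inf_f\Delta_f(\tau).$$
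The function $\Delta_f$ is nonnegative and nonincreasing. Its limit is denoted by $\Delta_f(\infty)$.

Throughout this section, (A1)–(A3) hold and the feedback is *late*: $\phi\ge(1+\theta_0)\tau$ for a fixed $\theta_0>0$. This includes the case of no feedback.

### 3.1 Main Results

**Theorem 1.** *As $\tau\to\infty$,*
$$\Delta(\tau,\phi)=(1+o(1))\,\frac1\lambda\sqrt{\frac{\rho V\ln\tau}{\tau}} .$$

*Remarks:*

**1.** The bound is attained without feedback, by a block source code followed by a tree code. Separation is thus optimal to this order, and the source enters the constant only through $\lambda$.

**2.** A block code of length $k$ is a real-time code with delay $2k$. Compared with [6], the lower bound is therefore larger by a factor of order $\sqrt{\ln\tau}$ and covers a larger class of codes.

**3.** Some condition like (A3) is needed, since matched pairs have $\Delta=0$ at zero delay [4].

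Next, suppose that the receiver gives a first estimate at the deadline and may revise it later. How good can the final estimate be?

**Theorem 2.** *Let $\delta_\tau\to0$ and $\delta_\tau\sqrt{\tau/\ln\tau}\to\infty$. Then*
$$\inf\{\Delta_f(\infty):\ \Delta_f(\tau)\le\delta_\tau\}=(1+o(1))\,\frac1\lambda\sqrt{\frac{2\rho V\ln(1/\delta_\tau)}{\tau}} .$$

The loss incurred in meeting the deadline is thus permanent, and cannot be recovered by waiting. In particular, no encoder is asymptotically optimal for all delays at once.

**Corollary 1.** *Every encoder without feedback has $\Delta_f(\infty)>0$.*

Indeed, if $\Delta_f(\infty)=0$, then $\delta_\tau=\max\{\Delta_f(\tau),\tau^{-1/4}\}$ contradicts Theorem 2.

### 3.2 Proof of Theorems 1 and 2

#### 3.2.1 Converse part

Let $\delta=\delta_\tau\to0$ with $\delta\ge1/\tau$, and let $f=f_\tau$ satisfy $\Delta_f(\tau)\le\delta$. We prove that
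$$\Delta_f(\infty)\ge(1-o(1))\,\lambda^{-1}\sqrt{2\rho V\ln(1/\delta)/\tau}.\tag{4}$$
This is the converse of Theorem 2. For Theorem 1, take $\delta=\lambda^{-1}\sqrt{\rho V\ln\tau/\tau}$. Either $\Delta_f(\tau)>\delta$, or (4) applies and $\Delta_f(\tau)\ge\Delta_f(\infty)\ge(1-o(1))\delta$.

Fix $\beta\in(0,1)$ and $\theta\in(0,\theta_0)$ with $\beta(1+2\theta)<1$. Put
$$n=\lceil\rho(\tau+1)\rceil+1,\qquad m=\lfloor\theta n\rfloor,\qquad r_j=\lfloor\rho(j-1)\rfloor .$$
Then $Z_j$ is a function of $Y^{r_j+n}$. For large $\tau$, the input $X_i$ is a function of $Y^{i-n-m}$ and of the symbols $S_j$ with $r_j<i$.

**Step 1: A finite horizon.** Choose $\tau'$ with $\Delta_f(\tau')\le\Delta_f(\infty)+1/\tau$. Keep the first $N$ channel uses, where $N$ is a multiple of $m$, and the first $K=\lceil N/\rho\rceil$ source symbols. Write $S=S^K$ and $Y=Y^N$. Reproductions that need later outputs are replaced by a fixed letter.

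Take $N$ so large that the best decoders with delays $\tau$ and $\tau'$ have distortions at most $D^*+2\delta$ and $D^*+\Delta_f(\infty)+2/\tau$, respectively. The defect (3) of the second decoder is nonnegative, so
$$I(S;Y)\ge K\rho C-K\lambda\big(\Delta_f(\infty)+2/\tau\big).\tag{5}$$
From now on, $Z$ is the output of the first decoder. Since $I(S;Y)\le NC\le K\rho C$, equations (2) and (3) give
$$\sigma_j:=\mathbb E\,\ell(S_j,Z_j)-H(S_j|S^{j-1},Y)\ge0,\qquad \sum_j\sigma_j\le2\lambda K\delta .\tag{6}$$

**Step 2: The genie.** For $b=1,\dots,N/m$, define a segment and a window,
$$I=((b-1)m,\ bm],\qquad \bar I=((b-1)m,\ bm+n].$$
All intervals are truncated at $N$, and the dependence on $b$ is usually suppressed. Put $Y^-=Y^{(b-1)m}$ and $Y^+=Y_{\bar I}$. Define three consecutive sets of source indices:
$$J^-=\{j:r_j\le(b-1)m-n\},$$
$$J=\{j:(b-1)m-n<r_j<bm\},\qquad J^+=\{j:bm\le r_j<bm+n\}.$$
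They have the following properties:

- $X_I$ is a function of $(S_{J^-},S_J,Y^-)$.
- $X_{\bar I}$ is a function of $(S_{J^-},S_J,S_{J^+},Y^-)$.
- $Z_J$ is a function of $(Y^-,Y^+)$.
- $|J|=\Theta(n)$, and each index lies in $O(1)$ of the sets $\bar I$, $J$, $J^+$ as $b$ varies.

A genie now reveals $(S_{J^-},S_{J^+},Y^-)$. Each value of these data indexes a block code $S_J\to X_{\bar I}\to Y^+\to Z_J$ without feedback. To bound its defect, write $\bar\sigma_b=\sum_{j\in J\cup J^+}\sigma_j$. Then
$$\begin{aligned}H(S_J|S_{J^-},S_{J^+},Y^-,Y^+)&\ge H(S_{J\cup J^+}|S_{J^-},Y)-H(S_{J^+}|S_{J^-},Y)\\&\ge\sum_{j\in J}\mathbb E\,\ell(S_j,Z_j)-\bar\sigma_b .\end{aligned}\tag{7}$$
The last step uses the chain rule for the first entropy and (2) for the second.

By (6), $\sum_b\bar\sigma_b=O(K\delta)$. The conditional defects are nonnegative, so their average over $b$ and over the genie's data is $o(n)$. By Markov's inequality and Lemma 1, there are functions $A=A_b$ of $(S,Y^-)$ with
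$$\sum_b\mathbb E\,d_H(Z_J,A)=o(K).\tag{8}$$

We need two more consequences of near-optimality. First, the channel carries almost no information about symbols whose deadline has passed:
$$\sum_bI(S_{J^-};Y^+|Y^-)=o(K).\tag{9}$$
Indeed, by the chain rule the left side is at most a constant times
$$\sum_i\sum_{j:\,r_j+n<i}I(S_j;Y_i|S^{j-1},Y^{i-1})=\sum_{j:\,r_j+n<N}\big[H(S_j|S^{j-1},Y^{r_j+n})-H(S_j|S^{j-1},Y)\big],$$
and by (2) each bracket is at most $\sigma_j$.

Second, let $\hat Q_b$ be the type of $X_I$, and let $\mathsf I(\cdot)$ be the mutual information of $W$ as a function of its input distribution. Conditioning on the type and using concavity,
$$I(S;Y_I|Y^-)\le I(X_I;Y_I)\le m\,\mathbb E\,\mathsf I(\hat Q_b)+O(\ln m).$$
By (5), the left sides sum to at least $NC-o(N)$. Hence (A2) and compactness give
$$\frac mN\sum_b\mathbb E\|\hat Q_b-Q\|\to0.\tag{10}$$

**Step 3: A worse channel.** Define
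$$W^\epsilon(y|x)=W(y|x)[1-\epsilon u(x,y)],\qquad \epsilon=\beta\sqrt{\frac{2\ln(1/\delta)}{nV}} .$$
Thus $\epsilon\to0$ and $n\epsilon^2\to\infty$. Taylor expansion gives
$$\mathrm{KL}(W^\epsilon_x\|W_x)=\tfrac12\epsilon^2v(x)+O(\epsilon^3),\qquad \mathrm{KL}(W^\epsilon_x\|Q_Y)\le C-\epsilon v(x)+O(\epsilon^2).\tag{11}$$

Fix $M_0>2\max|u|$. Independently for each $i$, let $\tilde Y_i=Y_i$ with probability $1-M_0\epsilon$, and otherwise draw $\tilde Y_i$ afresh from $W^{1/M_0}_{X_i}$. Given $X_i$, the variable $\tilde Y_i$ has law $W^\epsilon_{X_i}$. The encoder continues to be fed the true outputs.

Let $\Pi(\cdot|\tilde y,x)$ be the law of $Y_i$ given $\tilde Y_i=\tilde y$ and $X_i=x$. It gives probability $\Theta(\epsilon)$ to each $y\ne\tilde y$. Bounding divergence by $\chi^2$, we get
$$\mathrm{KL}\big(\Pi(\cdot|\tilde y,x)\,\|\,\Pi(\cdot|\tilde y,x')\big)=O(\epsilon).\tag{12}$$
With $\tilde Y^+=\tilde Y_{\bar I}$, we also have
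$$\mathbb E\,d_H(Y^+,\tilde Y^+)=O(n\epsilon),\qquad H(\tilde Y^+|Y^+)=o(n).\tag{13}$$

**Step 4: The decoder survives a worse window.** Let $F=(F_j)_{j\in J}$ be the output of the original decoder when it is fed $(Y^-,\tilde Y^+)$. Let $p(s_J|s_{J^-},y^-,y^+)$ denote the posterior under the true channel, and define
$$\Lambda(s,y^-,y^+)=\ln p(s_J|s_{J^-},y^-,y^+)+\sum_{j\in J}\ell\big(s_j,g_j(y^-,y^+)\big).$$
Under the true channel, $\mathbb E\Lambda\le\bar\sigma_b$ by (7). Also $\mathbb Ee^{-\Lambda}\le1$, because each $B_z$ has mass at most one. The negative part of $\Lambda$ therefore has mean at most one, and $\mathbb E\max(\Lambda,0)\le\bar\sigma_b+1$. Moreover, $\Lambda\le O(n)$ everywhere.

The law of $(S,Y^-,\tilde Y^+)$ has a density with respect to that of $(S,Y^-,Y^+)$. Evaluated at $\tilde Y^+$, it is
$$\Gamma=\prod_{i\in\bar I}\frac{W^\epsilon(\tilde Y_i|X_i)}{W(\tilde Y_i|X_i)}.$$
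Given $(S,Y^-)$, the variable $\ln\Gamma$ is a sum of independent terms, with variance $O(\ln(1/\delta))$ and mean
$$\tfrac12\epsilon^2\sum_{i\in\bar I}v(X_i)+O(n\epsilon^3).$$
The window is covered by segments of total length at most $(1+2\theta)n$. By (10), this mean is at most $(\beta^2(1+2\theta)+o(1))\ln(1/\delta)$, except on an event whose probability, averaged over $b$, vanishes. Since $\beta^2(1+2\theta)<\beta$, Chebyshev's inequality shows that the average over $b$ of $\Pr(\Gamma>\delta^{-\beta})$ tends to zero. Consequently,
$$\sum_b\mathbb E\Lambda(S,Y^-,\tilde Y^+)\le\delta^{-\beta}\sum_b(\bar\sigma_b+1)+o(K)=o(K),$$
where we used $\sum_b\bar\sigma_b=O(K\delta)$ and $\delta^{-\beta}=o(n)$.

Changing one coordinate of $y^+$ changes $\ln p$ by at most $2\ln(1/w_0)$, since the inputs in the window do not depend on $y^+$. With (13), we obtain
$$\sum_b\Big[\sum_{j\in J}\mathbb E\,\ell(S_j,F_j)-H(S_J|S_{J^-},Y^-,Y^+)\Big]\le o(K).\tag{14}$$

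Now apply (2) with $G=(S_{J^-},Y^-,Y^+,\tilde Y^+)$, once to $F$ and once to $Z_J$. By (7), (13) and (14), both defects sum over $b$ to $o(K)$. Thus $B_{F_j}$ and $B_{Z_j}$ are both close to $P_{S_j|G}$ on average. Since the vectors $B_z$ are distinct, $\sum_b\mathbb E\,d_H(F,Z_J)=o(K)$. Together with (8) and Fano's inequality, this yields
$$\sum_bH(F|S,Y^-)=o(K).\tag{15}$$

**Step 5: The inputs can be decoded.** We have
$$\begin{aligned}I(X_I;Y_I|Y^-,F)&\le I(S_{J^-},S_J;Y^+|Y^-,F)\\
&\le H(S_{J^-}|Y^-)+H(S_J|F)-H(S_{J^-},S_J|Y^-,Y^+)+H(\tilde Y^+|Y^+)\\
&\le I(S_{J^-};Y^+|Y^-)+\Big[\sum_{j\in J}\mathbb E\,\ell(S_j,F_j)-H(S_J|S_{J^-},Y^-,Y^+)\Big]+o(n).\end{aligned}$$
By (9) and (14), the sum over $b$ is $o(K)$. Next, $H(Y_I|Y^-,X_I)=H(Y_I|Y^-,S)$, so
$$I(F;Y_I|Y^-,X_I)\le I(F;Y_I|Y^-,S)\le H(F|S,Y^-).$$
By (15), this also sums to $o(K)$.

By the chain rule, these two mutual informations are the sums over $i\in I$ of the expected divergences of $P_{Y_i|Y^{i-1},F,X_I}$ from $P_{Y_i|Y^{i-1},F}$ and from $W_{X_i}$, respectively. Pinsker's inequality and the triangle inequality give
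$$\sum_b\sum_{i\in I}\mathbb E\|P_{Y_i|Y^{i-1},F}-W_{X_i}\|^2=o(K).$$
Let $\hat X_i$ index the row of $W$ nearest to $P_{Y_i|Y^{i-1},F}$. It is a function of $(Y^{i-1},\tilde Y^+)$, and
$$\sum_i\Pr(\hat X_i\ne X_i)=o(K).\tag{16}$$

**Step 6: The information rate.** Put $\Psi_b=I(S;Y^{bm},\tilde Y_{(bm,bm+n]})$, so that $\Psi_{N/m}=I(S;Y)$. To pass from $b-1$ to $b$, reveal the new outputs $\tilde Y_i$, then reveal $Y_I$, and then discard $\tilde Y_I$. This gives
$$\Psi_b\le\Psi_{b-1}+\sum_{i\in((b-1)m+n,\,bm+n]}\mathbb E\,\mathrm{KL}(W^\epsilon_{X_i}\|Q_Y)+\sum_{i\in I}I(S;Y_i|Y^{i-1},\tilde Y^+).$$
Similarly, $\Psi_0\le\sum_{i\le n}\mathbb E\,\mathrm{KL}(W^\epsilon_{X_i}\|Q_Y)$.

Given $(S,Y^{i-1},\tilde Y^+)$, the output $Y_i$ has law $\Pi(\cdot|\tilde Y_i,X_i)$. Comparing it with $\Pi(\cdot|\tilde Y_i,\hat X_i)$ and using (12), we find
$$I(S;Y_i|Y^{i-1},\tilde Y^+)\le O(\epsilon)\Pr(\hat X_i\ne X_i).$$
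Summing over $b$ and using (10), (11) and (16),
$$I(S;Y)\le N\big[C-(1-o(1))\epsilon V\big].$$
With (5), this gives $\lambda\Delta_f(\infty)\ge(1-o(1))\rho\epsilon V$. Finally,
$$\rho\epsilon V=(1+o(1))\beta\sqrt{2\rho V\ln(1/\delta)/\tau},$$
and $\beta<1$ is arbitrary. This proves (4). ∎

#### 3.2.2 Direct part

We use a random tree code, as in [8], [9], and no feedback. Let $\delta\to0$ with $\delta\ge\tau^{-1/2}$. Fix a small $\theta>0$ and put
$$k=\lfloor\theta\tau\rfloor,\qquad m=\lfloor\rho k\rfloor,\qquad \gamma=(1+3\theta)\sqrt{\frac{2V\ln(1/\delta)}{\rho\tau}} .$$
Each block of $k$ source symbols is mapped to one of $M=\lfloor e^{m(C-\gamma)}\rfloor$ messages. By Lemma 2, the distortion is at most $D^*+(1+o(1))\rho\gamma/\lambda$, since $k^{-1/2}=o(\gamma)$.

During slots $bk+1,\dots,(b+1)k$, the encoder sends a word of length $m$ indexed by the first $b$ messages. All words are drawn independently from $Q^m$. By the first deadline of block $b$, the decoder has received the words $b,\dots,b+q-1$, where $q=\lfloor\tau/k\rfloor-1$. It finds the most likely path in the tree and outputs its $b$-th message.

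An error requires that a path which leaves the true one at some level $b'\le b$ be at least as likely as the true path. Put $l=b+q-b'$. There are at most $M^l$ such paths, and each is independent of the true path over the last $lm$ channel uses. Gallager's bound [14, Ch. 5] gives this event probability at most $e^{-lmE}$, where
$$E=\max_{0\le\varrho\le1}\big[E_0(\varrho,Q)-\varrho(C-\gamma)\big].$$
Since $E_0(\varrho,Q)=\varrho C-\varrho^2V/2+O(\varrho^3)$, we have $E\ge(1-o(1))\gamma^2/(2V)$. Also $mE\to\infty$ and $qm\ge(1-2\theta-o(1))\rho\tau$. For small $\theta$ and large $\tau$, the error probability is therefore at most $2e^{-qmE}\le2\delta^{1+\theta}$.

Restart the tree every $\tau^2$ blocks. The expected fraction of wrong messages is $O(\delta^{1+\theta}+\tau^{-2})$ at the deadline. It is $O(\tau^{-2})$ for a decoder that waits until the tree ends. By Markov's inequality, one tree meets both bounds up to a factor of three. Using it repeatedly,
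$$\Delta_f(\infty)\le(1+o(1))\frac{\rho\gamma}\lambda,\qquad \Delta_f(\tau)\le(1+o(1))\frac{\rho\gamma}\lambda+O(\delta^{1+\theta}).$$
The choice $\delta=\tau^{-1/2}$ gives Theorem 1, as $\theta$ is arbitrarily small. For Theorem 2, take $\delta=\delta_\tau$. Then $\gamma=o(\delta_\tau)$, so $\Delta_f(\tau)\le\delta_\tau$ for large $\tau$. ∎

### 3.3 Example

Consider a Bernoulli$(a)$ source with $a\le1/2$, Hamming distortion, and a binary symmetric channel with crossover probability $p\in(0,1/2)$. Let $h$ be the binary entropy function. Then $h(D^*)=h(a)-\rho(\ln2-h(p))$ and $\lambda=\ln\frac{1-D^*}{D^*}$.

The first term of (1) varies with $s$ by $2\lambda$, and the second by $0$ or $2\ln\frac{1-p}p$. Hence (A3) says exactly that $D^*\ne p$. Whenever $D^*>0$ and $D^*\neq p$,
$$\Delta(\tau,\infty)\sim\frac{\ln\frac{1-p}{p}}{\ln\frac{1-D^*}{D^*}}\sqrt{\frac{\rho\,p(1-p)\ln\tau}{\tau}} .$$
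For $\rho=1$ and $a<1/2$, the binary setting of [3], we always have $D^*<p$. For $a=1/2$, the only exception is $\rho=1$, where uncoded transmission is optimal.

## 4 Coding with Early Feedback

### 4.1 Main Result

The converse used the fact that the encoder cannot react to the noise within one window. This restriction cannot be relaxed.

**Theorem 3.** *If $\phi\le(1-\theta_0)\tau$ for a fixed $\theta_0\in(0,1)$, then $\Delta(\tau,\phi)=O(\tau^{-1/2})$.*

Together with Theorem 1, this shows that the order of the excess distortion changes at $\phi/\tau=1$.

### 4.2 Direct

The scheme uses one round of list reduction, an idea of Ahlswede [16]. Put
$$k=\lfloor\theta_0\tau/4\rfloor,\qquad m=\lfloor\rho k\rfloor,\qquad h=\lceil\ln^2m\rceil,\qquad q=\lceil\phi/k\rceil+1 .$$
Frame $b$ consists of $m$ channel uses in slots $bk+1,\dots,(b+1)k$. Its last $m'$ uses carry source block $b$, compressed by Lemma 2 to $M=\lfloor e^{m'C}\rfloor$ messages.

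Order the $M$ channel codewords by likelihood, breaking ties by index, and let $L$ be the rank of the true one. Let $\imath$ be its information density. For a codebook drawn from $Q$, the conditional mean of $L$ given the true codeword and the output is at most $1+Me^{-\imath}$. Since $\imath$ has mean $m'C$ and variance $m'V$,
$$\mathbb E\ln L\le\ln2+\sqrt{m'V}.$$
For each $m'$, fix a codebook that satisfies this bound.

The encoder knows $L$ when frame $b+q$ begins. Let $G=\lceil\ln L\rceil$. If $G>mC/8$, an event of probability $O(m^{-1/2})$, the block is abandoned and $G$ is reset to zero. The first $h$ uses of frame $b+q$ convey $G$, and the next $\lceil2G/C\rceil+h$ uses convey $L$. Both rates are at most $C/2$, so both error probabilities are $e^{-\Omega(h)}$. The remaining uses, at least $m/2$ of them, carry block $b+q$. The first $q$ frames use $G=0$.

Frame $b+q$ ends by slot $(b-1)k+\phi+4k\le(b-1)k+\tau$, so the deadline is met. Block $b$ is recovered if it was not abandoned and the short transmissions in frames $b$ and $b+q$ are correct. The length $m'$ is independent of the block that it carries, and $\mathbb E(m-m')=O(\sqrt m)$. By Lemma 2 and the convexity of $D(R)$, the distortion is $D^*+O(m^{-1/2})$. ∎

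## 5 Conclusions

We found the leading term of the distortion caused by a delay constraint when feedback is absent or late. Unlimited memory and joint coding do not improve on a source code followed by a tree code. The loss persists however long the decoder waits, but it is reduced by feedback that arrives a fixed fraction of the delay before the deadline.

Our converse does not cover channels that violate (A1) or (A2), the exceptional slopes, or the boundary $\phi/\tau\to1$. For early feedback we give only an upper bound, which we do not claim to be tight.

## Appendix A: Proof of Lemma 1

It suffices to consider a sequence of codes with $K\to\infty$, $N\le cK$ and defect $\mathcal D=o(K)$, and to find $A$ with $\mathbb E\,d_H(Z,A)=o(K)$.

Let $\gamma>0$ be a small constant that depends only on $W$ and the vectors $B_z$. Let $a\in(0,1/4)$. Constants in $O(\cdot)$ do not depend on $a$, and $o(\cdot)$ refers to fixed $a$. We write $e(\cdot)$ for the indicator vector of a letter. Conditioning on $S_T$ for a random set $T$ includes conditioning on $T$.

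**Pinning.** Draw the following, independently of each other and of $(S,Y)$:

- a uniform permutation $\pi$ of $\{1,\dots,K\}$, with initial sets $T_u=\{\pi(1),\dots,\pi(u)\}$;
- a uniform $u_0\in\{0,\dots,\lfloor K/2\rfloor\}$;
- uniform indices $i_1,i_2,\dots\in\{1,\dots,N\}$.

Let $U_q$ consist of $S_{T_{u_0}}$ and the pairs $(i_l,X_{i_l})$ for $l\le q$. The numbers $h_q=N^{-1}\sum_iH(X_i|Y,U_q)$ lie in $[0,\ln|\mathcal X|]$ and satisfy
$$h_q-h_{q+1}=N^{-2}\sum_{i,i'}I(X_i;X_{i'}|Y,U_q).$$
Put $q_0=\lceil\mathcal D\rceil+1$. The sum of $1/q$ over $q_0\le q\le\sqrt{q_0K}$ tends to infinity. Hence some $q$ in this range has $h_q-h_{q+1}=o(1/q)$. Fix it and write $U=U_q$. Note that $\mathcal D\le q=o(K)$.

Let $\Sigma_X$ and $\Sigma_S$ be the covariance matrices of $(e(X_i))_i$ and $(e(S_j))_j$ given $(Y,U)$. Let $\Sigma_S^{\rm off}$ be $\Sigma_S$ with its diagonal blocks set to zero. By Pinsker's inequality, the expected squared Frobenius norm of each block is at most twice the corresponding conditional mutual information. Therefore
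$$\mathbb E\|\Sigma_X\|_F^2=o(K^2/q).\tag{17}$$

Let $G=(Y,(i_l,X_{i_l})_{l\le q})$. For $0\le u<K$, define
$$\kappa_u=\frac1K\sum_j\mathbb E\,\ell(S_j,Z_j)-H(S_{\pi(u+1)}|S_{T_u},G,\pi).$$
These numbers are nonnegative by (2), and their sum is at most $\mathcal D+q\ln|\mathcal X|=O(q)$. They are nondecreasing, since
$$\kappa_{u+1}-\kappa_u=I(S_{\pi(u+1)};S_{\pi(u+2)}|S_{T_u},G,\pi).$$
Hence $\kappa_u=O(q/(K-u))$. Averaging over $u_0$ and telescoping,
$$\mathbb E\|\Sigma_S^{\rm off}\|_F^2\le2K^2\,\mathbb E[\kappa_{u_0+1}-\kappa_{u_0}]\le4K\kappa_{\lfloor K/2\rfloor+1}=O(q).\tag{18}$$

**Bad coordinates.** Let $T=T_{K-\lceil aK\rceil}$, which contains $T_{u_0}$. Given $(Y,U)$, call a source index $j\notin T_{u_0}$ *bad* if
$$\mathbb E\big[\|P_{S_j|Y,U,S_{T\setminus\{j\}}}-B_{Z_j}\|\ \big|\ Y,U\big]>\gamma .$$
By (2), the expected squares of these distances sum to at most $2K\kappa_{K-\lceil aK\rceil}$. So the expected number of bad source indices is $O(q/a)$.

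Call a channel index $i$ *bad* if, given $(Y,U)$, the best estimate of $X_i$ from $(Y,U,S_T)$ is wrong with probability greater than $\gamma$. We have
$$\sum_i\mathbb E\,\mathrm{KL}(W_{X_i}\|P_{Y_i|Y^{i-1},S_T})=I(S;Y|S_T)\le\lceil aK\rceil\ln|\mathcal S| .$$
By Pinsker's inequality, choosing the row of $W$ nearest to $P_{Y_i|Y^{i-1},S_T}$ makes $O(aK)$ errors on average. So the expected number of bad channel indices is $O(aK)$. Indices that are not bad are called *good*.

Let $c_{ij}=c_{ij}(Y,U)$ be the Frobenius norm of $\mathrm{Cov}(e(X_i),e(S_j)\,|\,Y,U)$. We claim that
$$\mathbb E\sum_{i\text{ or }j\text{ bad}}c_{ij}^2\le O(aK)+o(K).\tag{19}$$

The cross-covariance of two vectors with covariances $\Sigma_1,\Sigma_2$ has the form $\Sigma_1^{1/2}R\,\Sigma_2^{1/2}$, where $R$ is a contraction. Its squared Frobenius norm is $\mathrm{tr}(R^{\top}\Sigma_1R\,\Sigma_2)$. Each diagonal block of $\Sigma_X$ and $\Sigma_S$ has trace at most one. Taking all $i$ and the bad $j$ gives
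$$\sum_{j\text{ bad}}\sum_ic_{ij}^2\le\|\Sigma_X\|_F\big(\#\{\text{bad }j\}+\|\Sigma_S^{\rm off}\|_F^2\big)^{1/2}.$$
Taking the bad $i$ and all $j$, and splitting $\Sigma_S$ into its diagonal and off-diagonal parts, gives
$$\sum_{i\text{ bad}}\sum_jc_{ij}^2\le\#\{\text{bad }i\}+\|\Sigma_X\|_F\|\Sigma_S^{\rm off}\|_F .$$
Now (19) follows from (17), (18) and the Cauchy–Schwarz inequality.

**Changing one output.** Fix the value of $U$, and let $y,y'$ differ only in coordinate $i$. Let $\mu,\mu'$ be the corresponding posteriors of $S$. Then
$$\frac{d\mu'}{d\mu}=\frac{\omega(X_i)}{\mathbb E_\mu\,\omega(X_i)},\qquad \omega(x)=\frac{W(y_i'|x)}{W(y_i|x)}\in[w_0,1/w_0].$$
Write $m_j(y)$ for the posterior law of $S_j$. The formula shows that
$$\|m_j(y')-m_j(y)\|=O(c_{ij}(y,U)).\tag{20}$$

Suppose that $j\notin T_{u_0}$ is good at both $y$ and $y'$, and that $i$ is good at $y$. We show that the reproductions $z=Z_j(y)$ and $z'=Z_j(y')$ coincide.

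Let $\nu,\nu'$ be the laws of $S_j$ under $\mu,\mu'$ given $(T,S_{T\setminus\{j\}})$. Let $x^*$ be the best estimate of $X_i$ under $\mu$ from these data and $S_j$. Under $\mu$, the three quantities
$$\|\nu-B_z\|,\qquad\|\nu'-B_{z'}\|,\qquad\mu(X_i\ne x^*\mid T,S_{T\setminus\{j\}})$$
have means at most $\gamma$, $\gamma/w_0^2$ and $\gamma$. Fix a value of $(T,S_{T\setminus\{j\}})$ at which all three are $O(\gamma)$. Then $x^*$ becomes a function $x(s)$ of the value $s$ of $S_j$.

Since $B_z>0$, every $\nu(s)$ is bounded away from zero when $\gamma$ is small. Bayes' rule gives
$$\nu'(s)\ \propto\ \nu(s)\,\big[\omega(x(s))+O(\gamma)\big].$$
Hence $\ln B_{z'}(s)-\ln B_z(s)-\ln\omega(x(s))$ is within $O(\gamma)$ of a constant. This function is (1), with outputs $y_i,y_i'$. There are finitely many such functions, and by (A3) none with $z\ne z'$ is constant. For small enough $\gamma$, we conclude that $z=z'$.

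**Conclusion.** Choose a bounded Lipschitz map $\psi$ that equals $e(z)$ within distance $\gamma$ of $B_z$, for every $z$. If $j\notin T_{u_0}$ is good, Jensen's inequality gives $\psi(m_j(Y))=e(Z_j)$.

Given $(S,U)$, the outputs $Y_i$ are independent. Let $Y^{(i)}$ be $Y$ with coordinate $i$ redrawn from $W_{X_i}$. The Efron–Stein inequality [15], applied to each component of $\psi$, gives
$$\mathbb E\sum_{j\notin T_{u_0}}\mathrm{Var}\big(\psi(m_j(Y))\,\big|\,S,U\big)\le\frac12\,\mathbb E\sum_{j\notin T_{u_0}}\sum_i\|\psi(m_j(Y))-\psi(m_j(Y^{(i)}))\|_2^2 ,$$
where $\mathrm{Var}$ denotes the trace of the covariance.

By the previous step, a term on the right vanishes except in two cases:

- If $i$ or $j$ is bad at $Y$, then (20) bounds it by $O(c_{ij}(Y,U)^2)$.
- If $j$ is bad at $Y^{(i)}$, then (20) bounds it by $O(c_{ij}(Y^{(i)},U)^2)$.

The pairs $(Y^{(i)},U)$ and $(Y,U)$ have the same law. By (19), the right side is therefore $O(aK)+o(K)$. Replacing $\psi(m_j(Y))$ by $e(Z_j)$ costs a constant factor and an additive $O(q/a)=o(K)$.

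Given $S$, the vector $Z$ is independent of $U$. Each $j$ lies outside $T_{u_0}$ with probability at least $1/2$, independently of $S$. Hence
$$\sum_j\mathbb E\,\mathrm{Var}(e(Z_j)|S)\le O(aK)+o(K).$$
Since $a$ is arbitrary, this sum is $o(K)$. Let $A_j$ be the most likely value of $Z_j$ given $S$. Then
$$\Pr(Z_j\ne A_j|S)\le1-\sum_z\Pr(Z_j=z|S)^2=\mathrm{Var}(e(Z_j)|S),$$
which completes the proof. ∎

## Appendix B: Proof of Lemma 2

We use the type covering lemma [13] in the following form. For any type $\hat P$ and test channel $T$, there is a set of $e^{kI(\hat P,T)+O(\ln k)}$ words that reproduces every sequence of type $\hat P$ with per-letter distortion at most $\mathbb E_{\hat P\times T}\,d+O(1/k)$.

Let $T$ be an optimal test channel for $P$ at rate $R=k^{-1}\ln M$, and put $x=\|\hat P-P\|$. Since $P>0$, replacing $P$ by $\hat P$ changes the mutual information and the distortion by $O(x)$, uniformly in $T$.

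Mix $T$ with a constant reproduction, giving the latter weight $\min\{1,c(x+k^{-1}\ln k)\}$. For a large constant $c$, convexity of mutual information shows that the type is covered by at most $M/(k+1)^{|\mathcal S|}$ words. The distortion is at most $D(R)+O(x+k^{-1}\ln k)$. The union over all types has at most $M$ words, and $\mathbb Ex=O(k^{-1/2})$. ∎
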